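\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\hM}{\widehat M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Normalized solutions to critical Kirchhoff equations]
{Normalized solutions to critical Kirchhoff type equations:
a short proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Zhang, Zhang and Zhong on solutions of
\[
-M\left(\int_{\R^N}|\nabla u|^2\,\mathrm{d}x\right)\Delta u=\lambda u+f(u)
\quad\text{in }\R^N
\]
with prescribed $L^2$-norm. A dilation that preserves the Dirichlet integral
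removes the constraint and leaves an explicit free functional. For $N=2$ and
exponential critical growth, the mountain pass level is then estimated by the
inequality $e^y\ge 1+y$, and compactness follows from Fatou's lemma and a
pointwise bound for radial functions. Two of the original hypotheses turn out
to be unnecessary. The same functional gives the Sobolev critical results for
all $N\ge4$ at once.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
In Kirchhoff's model of a vibrating string, the tension depends on the total
elongation. Stationary versions of this model lead to the nonlocal equation
\begin{equation}\label{eq}
-M\left(\|\nabla u\|_2^2\right)\Delta u=\lambda u+f(u)\quad\text{in }\R^N .
\end{equation}
Given $c>0$, we look for $\lambda\in\R$ and a solution $u$ in
$S_c:=\{u\in H^1(\R^N):\|u\|_2=c\}$. These \emph{normalized solutions} are the
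critical points on $S_c$ of
\[
I(u)=\frac12\hM\left(\|\nabla u\|_2^2\right)-\int_{\R^N}F(u)\,\mathrm{d}x,
\qquad \hM(t):=\int_0^tM,\quad F(s):=\int_0^sf .
\]
We write $I_c:=\inf_{S_c}I$. A function attaining $I_c$ has least energy among
all normalized solutions, that is, it is a ground state.

For $M\equiv1$, Jeanjean \cite{J} found normalized solutions of mountain pass
type by adding a scaling variable to $I$. This produces Palais--Smale sequences
that almost satisfy the Pohozaev identity. For exponential critical growth in
the plane, Alves, Ji and Miyagaki \cite{AJM} and Chang, Liu and Yan \cite{CLY}
obtained solutions when $f$ dominates a large multiple of a power. Zhang, Zhang
and Zhong \cite{ZZZ} replaced this restriction by an asymptotic condition in
the spirit of \cite{dMR}, and allowed a general $M$. Their proof combines
Jeanjean's construction, a long asymptotic analysis of Moser's functions, and
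a Br\'ezis--Lieb lemma for exponential nonlinearities. Related planar problems
are studied in \cite{CHTZ,CRTY,NSS}. The paper \cite{ZZZ} also treats Sobolev
critical growth for $N\ge4$; see \cite{LXY} for other ranges of the parameters.

Here we reprove all the main results of \cite{ZZZ} by a shorter route. In the
plane we work with
\begin{equation}\label{J2}
J(u)=\frac12\hM\left(\|\nabla u\|_2^2\right)
-\frac{c^2}{\|u\|_2^2}\int_{\R^2}F(u)\,\mathrm{d}x,\qquad u\ne0,
\end{equation}
which equals $I$ on $S_c$ and is invariant under dilations. Three things become
simpler.
\begin{itemize}
\item The Lagrange multiplier is an explicit term of $J'$. No extra variable is
needed, and neither is a Pohozaev identity for a limit equation.
\item Along the ray through a Moser function, we bound $J$ beyond the critical
threshold by an affine function of the Dirichlet integral. Only the plateau of
the Moser function is used to bound $\int F$ from below, and the maximum point
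is never located. Lemma \ref{level} thus replaces
\cite[Lemma 2.2 and Section 2.2]{ZZZ}.
\item Compactness is obtained by testing $J'(u_n)$ with $u_n$, $u^+$ and
$u_n-u$, where $u$ is the weak limit. The Br\'ezis--Lieb theory of
\cite[Section 2.3]{ZZZ} is not needed, and the case $u=0$ requires no separate
treatment.
\end{itemize}

Several ingredients are borrowed. Scale invariant quotients go back to Weinstein
\cite{W}, and the quotient in \eqref{J2} is familiar from Trudinger--Moser
inequalities \cite{AT,IMN}. Rescaled Moser functions are used in \cite{CHTZ}.
The metric \eqref{metric} is a variant of Cerami's \cite{Ce}; see \cite{HT} for
another metric adapted to scaling. The compactness threshold, and the way the
hypotheses below are combined to stay under it, come from \cite{ZZZ}. For
$N\ge4$ we describe the threshold mass by a nonlinear Rayleigh quotient
\cite{Il}, as Faraci and Silva \cite{FS} did for a parameter in a Kirchhoff
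problem on a bounded domain.

\subsection{Main results}
Let $S_{r,c}$ be the set of radial functions in $S_c$. For closed sets
$\cA,\cB\subset S_{r,c}$ put
\[
\gamma(\cA,\cB):=\inf\Big\{\max_{[0,1]}I\circ h:\
h\in C([0,1],S_{r,c}),\ h(0)\in\cA,\ h(1)\in\cB\Big\}.
\]
We call this a \emph{mountain pass level} if
$\sup_{\cA\cup\cB}I<\gamma(\cA,\cB)<\infty$. A critical point of $I|_{S_c}$ at
such a level is \emph{of mountain pass type}.

In dimension two the hypotheses are the following.
\begin{itemize}
\item[$(M_1)$] $M$ is continuous and nondecreasing on $[0,\infty)$, and $M(0)>0$.
\item[$(M_2)$] For some $\theta>0$, the function $\hM(t)-\frac{M(t)t}{\theta+1}$
is nonnegative and tends to $+\infty$ as $t\to+\infty$.
\item[$(f_1)$] $f$ is continuous and nonnegative on $[0,\infty)$, and
$f(s)=o(s^3)$ as $s\to0^+$.
\item[$(f_2)$] For some $\alpha_0>0$, the limit of $f(s)e^{-\alpha s^2}$ as
$s\to+\infty$ is $0$ if $\alpha>\alpha_0$ and $+\infty$ if $\alpha<\alpha_0$.
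\item[$(f_3)$] $\liminf_{s\to+\infty}sf(s)e^{-\alpha_0s^2}\ge\beta$ for some
$\beta>0$.
\item[$(f_4)$] $sf(s)\ge(2\theta+4)F(s)$ for $s\ge0$.
\item[$(f_5)$] $F(s)=o(sf(s))$ as $s\to+\infty$.
\end{itemize}
As usual, $f$ is extended by zero to $(-\infty,0)$.

\begin{theorem}\label{main}
Let $N=2$ and suppose $(M_1)$--$(M_2)$ and $(f_1)$--$(f_5)$. For every $c>0$,
equation \eqref{eq} has a solution $(u_c,\lambda_c)\in S_c\times(-\infty,0)$ in
which $u_c$ is a critical point of $I|_{S_c}$ of mountain pass type.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{ZZZ}, with the same minimax level, but without the
assumption that $M$ is $C^1$ near infinity. Condition $(f_5)$ was introduced
there in response to the question whether the classical hypothesis $F\le Cf$ at
infinity can be weakened or removed. Remark \ref{nof5} shows that
Theorem \ref{main} holds even without $(f_5)$.
\end{remark}

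For $N\ge4$ we take
\begin{equation}\label{high}
M(t)=a+bt,\quad f(s)=|s|^{p-2}s+|s|^{2^*-2}s,\qquad
a,b>0,\quad 2<p<2^*:=\tfrac{2N}{N-2}.
\end{equation}
Let $S$ be the best constant in $S\|u\|_{2^*}^2\le\|\nabla u\|_2^2$, and put
$q:=\frac{N(p-2)}2\in(0,4)$ and $\sigma:=p-q>0$. The sharp
Gagliardo--Nirenberg inequality \cite{W} reads
\begin{equation}\label{GN}
\frac1p\|u\|_p^p\le k\|\nabla u\|_2^q\|u\|_2^\sigma,\qquad
k:=\frac1{2\|Q\|_2^{p-2}}.
\end{equation}
Here $Q$ is the ground state of $-\frac q2\Delta Q+\frac\sigma2Q=Q^{p-1}$, and
equality holds for $u=Q$. Set
\[
\Lambda:=\Big(\frac{2a}{4-2^*}\Big)^{\frac{4-2^*}2}
\Big(\frac{2b}{2^*-2}\Big)^{\frac{2^*-2}2}\ \text{ if }N\ge5,
\qquad \Lambda:=b\ \text{ if }N=4 .
\]
The next statement combines \cite[Theorems 1.5 and 1.6]{ZZZ}.

\begin{theorem}\label{main2}
Let $N\ge4$, and suppose \eqref{high} and $\Lambda>S^{-2^*/2}$.
\begin{itemize}
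\item[(i)] There is $c_1\in[0,\infty)$, positive exactly when $p\ge2+\frac4N$,
such that $I_c=0$ for $c\le c_1$ and $I_c<0$ for $c>c_1$. The infimum is
attained for $c>c_1$ and is not attained for $c<c_1$.
\item[(ii)] Let $p>2+\frac4N$. Then $I_{c_1}$ is attained, and there is
$\bar\eta\in(0,c_1)$ such that $I|_{S_c}$ has a critical point of mountain pass
type for every $c\ge c_1-\bar\eta$. For $c\in[c_1-\bar\eta,c_1)$ it has a second
critical point, which is a local minimizer with positive energy. All these
solutions have $\lambda<0$.
\item[(iii)] Let $p\ge2+\frac4N$. There is $c_0>0$ such that no normalized
solution exists for $c<c_0$. One may take
\begin{align*}
c_0&=\|Q\|_2\Big[a-\frac{4-2^*}{2S^{\frac N{N-4}}}
\Big(\frac{2^*-2}{2b}\Big)^{\frac2{N-4}}\Big]^{\frac N4}
&&\text{if }N\ge5,\ p=2+\tfrac4N,\\
c_0&=\frac{a\|Q\|_2^{\frac{p-2}{4-p}}}{(4-p)(p-2)^{\frac1{4-p}}}
\Big(\frac{b-S^{-2}}{p-3}\Big)^{\frac{p-3}{4-p}}
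&&\text{if }N=4,\ 3<p<4 .
\end{align*}
\item[(iv)] If $N=4$ and $p=3$, then $c_1=a\|Q\|_2$, and no normalized solution
exists for $c\le c_1$. In particular, $I_{c_1}$ is not attained.
\end{itemize}
\end{theorem}

Section \ref{s2} sets up the free functional and proves Theorem \ref{main}.
Section \ref{s3} proves Theorem \ref{main2}.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\R^N)$, $B_R=\{|x|<R\}$ and
$u^+=\max\{u,0\}$. Integrals with no domain are over $\R^N$.
\item $E$ is the radial subspace of $H^1(\R^N)$, and $X:=E\setminus\{0\}$.
By \cite{St}, $E$ embeds compactly in $L^s(\R^N)$ for $2<s<2^*$, where
$2^*=\infty$ if $N=2$.
\item $C$ is a positive constant that may change from line to line.
\end{itemize}

\section{The case $N=2$}\label{s2}

We first remove the constraint. This step is the same in every dimension. The
dilation $D_\rho u:=\rho^{\frac{N-2}2}u(\rho\,\cdot)$ preserves $\|\nabla u\|_2$
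and divides $\|u\|_2$ by $\rho$. Hence $\Pi u:=D_{\|u\|_2/c}\,u$ defines a
continuous retraction of $H^1(\R^N)\setminus\{0\}$ onto $S_c$. Put
\[
J:=I\circ\Pi,\qquad\text{so that}\qquad J\circ D_\rho=J,\quad J=I\text{ on }S_c .
\]
It is standard that $I\in C^1(H^1(\R^N))$; for $N=2$ see \cite{dO}. The explicit
formulas \eqref{J2} and \eqref{JN} then show that $J$ is $C^1$. By rotation
invariance, its gradient at a radial function is radial. So a critical point
$u\in S_{r,c}$ of $J|_X$ is a critical point of $J$, and therefore of $I|_{S_c}$.

We use the mountain pass theorem in the following classical form
\cite[Chapters 3 and 5]{G}. Let $\varphi$ be a $C^1$ function on a complete
connected Riemannian Hilbert manifold. Suppose that its minimax value $\gamma$
over the paths joining two closed sets is finite and exceeds its supremum on
these sets. Then there is a sequence along which $\varphi\to\gamma$ and
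$\|d\varphi\|\to0$.

\begin{lemma}\label{PSseq}
If $\gamma=\gamma(\cA,\cB)$ is a mountain pass level, there are
$u_n\in S_{r,c}$ with
\begin{equation}\label{PS}
I(u_n)\to\gamma,\qquad J'(u_n)\to0\ \text{ in }E^*,\qquad J'(u_n)u_n\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Give $X$ the Riemannian metric
\begin{equation}\label{metric}
\|v\|_u^2:=\frac{\|\nabla v\|_2^2}{1+\|\nabla u\|_2^2}
+\frac{\|v\|_2^2}{\|u\|_2^2},\qquad u\in X,\ v\in E .
\end{equation}
The functions $\log\|u\|_2$ and $\frac12\log(1+\|\nabla u\|_2^2)$ are
$1$-Lipschitz for this metric. So each metric ball stays away from $0$, and on
it $\|\cdot\|_u$ is uniformly equivalent to the norm of $E$. Thus $X$ is
complete.

Composing with $\Pi$ shows that $\gamma$ is also the minimax value of $J$ over
paths from $\cA$ to $\cB$ in $X$. We obtain $u_n\in X$ and $\varepsilon_n\to0$
with $J(u_n)\to\gamma$ and $|J'(u_n)v|\le\varepsilon_n\|v\|_{u_n}$ for all
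$v\in E$. Each $D_\rho$ is an isometry of $X$ preserving $J$, so we may replace
$u_n$ by $\Pi u_n$. Then $\|v\|_{u_n}\le C\|v\|_{H^1}$ and
$\|u_n\|_{u_n}\le\sqrt2$, which gives \eqref{PS}.
\end{proof}

For the rest of this section the hypotheses of Theorem \ref{main} are in force.
Put
\[
T:=\frac{4\pi}{\alpha_0},\qquad W(u):=\frac1{\|u\|_2^2}\int F(u).
\]
Then $J(u)=\frac12\hM(\|\nabla u\|_2^2)-c^2W(u)$, and for $u\in S_c$,
\begin{equation}\label{dJ}
J'(u)v=M(\|\nabla u\|_2^2)\int\nabla u\cdot\nabla v+2W(u)\int uv-\int f(u)v .
\end{equation}
The only integrability estimate we need comes from the elementary pointwise
bound for radial functions used by Moser \cite{Mo}.

\begin{lemma}\label{integr}
Let $\mathcal U\subset E$ be bounded. Suppose that, for some $R>0$ and $\tau<T$,
every $u\in\mathcal U$ satisfies $\int_{B_R}|\nabla u|^2\le\tau$. Then
$\{f(u):u\in\mathcal U\}$ is bounded in $L^\ell(\R^2)$ for some $\ell\in(1,2)$.
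\end{lemma}

\begin{proof}
Choose $\alpha>\alpha_0$ and $\ell\in(1,2)$ with $\ell\alpha\tau<4\pi$. Radial
functions satisfy $\pi|x|u(x)^2\le\|u\|_2\|\nabla u\|_2$. So on $\{|x|\ge R\}$
we have $|u|\le C_0$ uniformly, and $f(u)\le C|u|^3$ by $(f_1)$. This is bounded
in $L^\ell$. For $0<|x|<R$, the Cauchy--Schwarz inequality along a radius gives
\[
|u(x)|\le C_0+y,\qquad y:=\Big(\frac\tau{2\pi}\log\frac R{|x|}\Big)^{1/2}.
\]
Using $(f_2)$ with an exponent between $\alpha_0$ and $\alpha$, we get
$f(u(x))\le Ce^{\alpha y^2}=C(R/|x|)^{\alpha\tau/(2\pi)}$. The last function
lies in $L^\ell(B_R)$.
\end{proof}

\subsection{Mountain pass structure}
By $(f_4)$, Lemma \ref{integr} and H\"older's inequality, $W$ is bounded on
$\{u\in S_{r,c}:\|\nabla u\|_2^2=T/2\}$. By dilation invariance it is bounded on
$\{u\in X:\|\nabla u\|_2^2=T/2\}$. Moreover, $(f_4)$ says that
$F(s)/s^{2\theta+4}$ is nondecreasing for $s>0$, so
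$W(tu)\le t^{2\theta+2}W(u)$ for $0<t\le1$. Therefore
$0\le W(u)\le C\|\nabla u\|_2^{2\theta+2}$ whenever $u\in X$ and
$\|\nabla u\|_2^2\le T/2$. It follows that, uniformly on $S_{r,c}$,
\[
I(u)=\Big(\frac{M(0)}2+o(1)\Big)\|\nabla u\|_2^2
\quad\text{as }\|\nabla u\|_2\to0 .
\]
Fix any sufficiently small $K\in(0,T)$ and set, as in \cite{ZZZ},
\[
\cA:=\{u\in S_{r,c}:\|\nabla u\|_2^2\le K\},\quad
\cB:=\{u\in S_{r,c}:I(u)\le0\},\quad \gamma_c:=\gamma(\cA,\cB).
\]
Since $I>0$ where $\|\nabla u\|_2^2\le2K$, every path from $\cA$ to $\cB$
contains a point with $\|\nabla u\|_2^2=2K$. Consequently
\begin{equation}\label{geom}
\gamma_c\ge\tfrac34M(0)K>\sup_{\cA\cup\cB}I>0 .
\end{equation}

\subsection{Estimation of the mountain pass value}

\begin{lemma}\label{level}
$\gamma_c<\frac12\hM(T)$.
\end{lemma}

\begin{proof}
By $(f_3)$, for large $s$,
\[
F(s)\ge\int_{s-1/s}^sf\ge\kappa s^{-2}e^{\alpha_0s^2},\qquad
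\kappa:=\tfrac\beta2e^{-2\alpha_0}.
\]
For $L,t>0$ consider Moser's function \cite{Mo}
\[
z_t(x):=\sqrt{\frac t{2\pi L}}\,\min\Big\{L,\Big(\log\frac1{|x|}\Big)^+\Big\}.
\]
It satisfies $\|\nabla z_t\|_2^2=t$. Also $\|z_t\|_2^2\le\frac t{4L}$, because
$\int_{B_1}\log^2|x|=\frac\pi2$. On a disc of area $\pi e^{-2L}$ we have
$z_t^2=\frac{tL}{2\pi}$, that is, $\alpha_0z_t^2=2Lt/T$. Hence, for large $L$
and all $t\in[T,2T]$,
\[
c^2W(z_t)\ge c^2\cdot\frac{4L}t\cdot\pi e^{-2L}\cdot
\frac{2\pi\kappa}{tL}e^{2Lt/T}
\ge\delta e^{2L(t-T)/T}\ge\delta+\frac{2\delta L}T(t-T),
\]
where $\delta:=2\pi^2\kappa c^2/T^2$ does not depend on $L$. Thus
\[
J(z_t)\le\frac12\hM(T)-\delta
-\Big(\frac{2\delta L}T-\frac{M(2T)}2\Big)(t-T),\qquad T\le t\le2T .
\]
Fix $L$ so large that the bracket is positive and $J(z_{2T})<0$. For $t<T$ we
simply have $J(z_t)\le\frac12\hM(t)<\frac12\hM(T)$. So the path
$[K,2T]\ni t\mapsto\Pi z_t$ joins $\cA$ to $\cB$, and $I<\frac12\hM(T)$ at every
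point of it, including the point where $I$ is largest.
\end{proof}

\subsection{The compactness condition}

\begin{lemma}\label{compact}
Let $u_n\in S_{r,c}$ satisfy \eqref{PS} with $0<\gamma<\frac12\hM(T)$. Then a
subsequence converges in $E$ to some $u$ with $W(u)>0$.
\end{lemma}

\begin{proof}
Put $A_n:=\|\nabla u_n\|_2^2$ and $\Phi_n:=\int F(u_n)$. By \eqref{PS} and
\eqref{dJ},
\begin{equation}\label{two}
\hM(A_n)-2\Phi_n\to2\gamma,\qquad
\int f(u_n)u_n=M(A_n)A_n+2\Phi_n+o(1).
\end{equation}
With $(f_4)$ this gives $2\Phi_n\le\frac{M(A_n)A_n}{\theta+1}+o(1)$, and then
$\hM(A_n)-\frac{M(A_n)A_n}{\theta+1}\le2\gamma+o(1)$. By $(M_2)$, $A_n$ is
bounded, and hence so are $\Phi_n$ and $\int f(u_n)u_n$. Along a subsequence,
$A_n\to A$, $\Phi_n\to\Phi$, and $u_n\to u$ weakly in $E$, almost everywhere,
and in $L^s$ for $2<s<\infty$. We have $A>0$ because $\gamma>0$. Put
$B:=\|\nabla u\|_2^2\le A$.

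\smallskip
{\bf Step 1:} $\Phi=\int F(u)$.
Fatou's lemma gives $\Phi\ge\int F(u)$. By $(f_1)$ and $(f_5)$, for each
$\varepsilon>0$ there is $C_\varepsilon$ such that
$\varepsilon f(u_n)u_n+C_\varepsilon u_n^4-F(u_n)\ge0$. Fatou's lemma for these
functions gives $\Phi\le\int F(u)+C\varepsilon$.

\smallskip
{\bf Step 2:} $A-B<T$.
From $J'(u_n)u^+\to0$, $\|u\|_2\le c$, Fatou's lemma, $(f_4)$ and Step 1,
\[
M(A)B+2\Phi\ge\lim_{n\to\infty}\int f(u_n)u^+\ge\int f(u)u\ge(2\theta+4)\Phi .
\]
So $2\Phi\le\frac{M(A)B}{\theta+1}\le\frac BA\hM(A)$ by $(M_2)$. As $\hM$ is
convex and $\hM(0)=0$,
\[
\hM(A-B)\le\Big(1-\frac BA\Big)\hM(A)\le\hM(A)-2\Phi=2\gamma<\hM(T).
\]

{\bf Step 3:} convergence.
We have $\|\nabla(u_n-u)\|_2^2\to A-B<T$, and $\int_{B_R}|\nabla u|^2\to0$ as
$R\to0$. So Lemma \ref{integr}, with a small $R$, applies to a tail of
$\{u_n\}$. Being bounded in $L^\ell$ and convergent almost everywhere, $f(u_n)$
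converges weakly to $f(u)$ in $L^\ell$. Also $u_n\to u$ in
$L^{\ell/(\ell-1)}$. Therefore
\[
\int f(u_n)u_n\to\int f(u)u,\qquad\int f(u_n)(u_n-u)\to0 .
\]
The first limit and \eqref{two} give $\int f(u)u\ge M(A)A>0$. Since $F>0$
wherever $f>0$, it follows that $\Phi=\int F(u)>0$. The second limit and
$J'(u_n)(u_n-u)\to0$ give
\[
M(A)(A-B)+\frac{2\Phi}{c^2}\left(c^2-\|u\|_2^2\right)=0 .
\]
Both terms are nonnegative, so $B=A$ and $\|u\|_2=c$. Thus $u_n\to u$ in $E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{geom} and Lemma \ref{level}, $\gamma_c$ is a mountain pass level lying
in $(0,\frac12\hM(T))$. Lemmas \ref{PSseq} and \ref{compact} provide
$u_c\in S_{r,c}$ with $I(u_c)=\gamma_c$, $J'(u_c)=0$ and $W(u_c)>0$. By
\eqref{dJ}, $u_c$ solves \eqref{eq} with $\lambda_c=-2W(u_c)<0$. \qed

\begin{remark}[Condition $(f_5)$ can be dropped]\label{nof5}
It was used only in Step 1 of Lemma \ref{compact}. Here is a longer proof of
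that step which avoids it. Since $0\le\int F(u)\le\Phi$, we may assume that
$\mu:=2\Phi/c^2>0$. Let $v_n:=u_n-u$, and let $\chi\ge0$ be smooth and radial,
equal to $0$ on $B_1$ and to $1$ outside $B_2$. Outside any ball $B_R$ the $u_n$
are uniformly bounded, so $f(u_n)\le C|u_n|^3$ there. As $v_n\to0$ in $L^4$ and
in $L^2_{\rm loc}$,
\[
o(1)=J'(u_n)(\chi v_n)=\int\chi\left(M(A)|\nabla v_n|^2+\mu v_n^2\right)+o(1).
\]
Hence $v_n\to0$ in $L^2$, and $\|u\|_2=c$.

Put $G(s):=F(s)-\frac\mu2s^2$. Testing with radial functions in
$C_c^\infty(\R^2\setminus\{0\})$ shows that $u=u(r)$ is a weak, hence classical,
solution of $-M(A)(ru')'=rG'(u)$ on $(0,\infty)$. So
\[
P(r):=\tfrac12M(A)(ru')^2+r^2G(u)\qquad\text{satisfies}\qquad P'=2rG(u).
\]
Both $P'$ and $P/r$ are integrable on $(0,\infty)$, which forces
$P(0^+)=P(\infty)=0$. Thus $\int G(u)=0$, that is,
$\int F(u)=\frac\mu2c^2=\Phi$.
\end{remark}

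\section{The case $N\ge4$}\label{s3}

\subsection{Some preliminaries}
We assume the hypotheses of Theorem \ref{main2} and write $J_c$ for $J$. Since
$D_\rho$ also preserves $\|u\|_{2^*}$,
\begin{equation}\label{JN}
J_c=V-c^\sigma W,
\end{equation}
where now
\[
V(u):=\frac a2\|\nabla u\|_2^2+\frac b4\|\nabla u\|_2^4
-\frac1{2^*}\|u\|_{2^*}^{2^*},\qquad
W(u):=\frac{\|u\|_p^p}{p\|u\|_2^\sigma}.
\]
Both $V$ and $W$ are dilation invariant and independent of $c$. For $u\in S_c$,
\[
J_c'(u)v=I'(u)v+\mu(u)\int uv,\qquad \mu(u):=\frac{\sigma\|u\|_p^p}{pc^2}.
\]
So a critical point of $J_c$ lying in $S_c$ solves \eqref{eq} with
$\lambda=-\mu(u)<0$.

The weighted arithmetic-geometric mean inequality gives
$at^2+bt^4\ge\Lambda t^{2^*}$ for $t\ge0$; for $N=4$ this is obvious. Hence,
with $\delta:=1-S^{-2^*/2}/\Lambda>0$,
\begin{equation}\label{gap}
at^2+bt^4-S^{-2^*/2}t^{2^*}\ge\delta(at^2+bt^4).
\end{equation}
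Divide by $t$ and integrate. Together with the Sobolev inequality and
\eqref{GN}, this yields
\begin{equation}\label{VW}
V(u)\ge\delta\Big(\frac a2t^2+\frac b4t^4\Big),\qquad 0<W(u)\le kt^q,
\qquad\text{where }t=\|\nabla u\|_2>0 .
\end{equation}
Since $q<4$, $J_c$ is bounded below and tends to $+\infty$ as $t\to\infty$.
Also, $J_c$ and $W$ tend to $0$ as $t\to0$.

\begin{lemma}\label{compactN}
Let $u_n\in S_{r,c}$ satisfy $\sup_nI(u_n)<\infty$, $J_c'(u_n)\to0$ in $E^*$ and
$\liminf_n\|\nabla u_n\|_2>0$. Then a subsequence converges in $E$.
\end{lemma}

\begin{proof}
By \eqref{VW} the sequence is bounded. We may assume that $v_n:=u_n-u\to0$
weakly in $E$, almost everywhere and in $L^p$. By weak convergence and the
Br\'ezis--Lieb lemma \cite{BL},
\[
\int|u_n|^{2^*-2}u_nv_n=\|u_n\|_{2^*}^{2^*}-\|u\|_{2^*}^{2^*}+o(1)
=\|v_n\|_{2^*}^{2^*}+o(1).
\]
Since $\|\nabla u_n\|_2^2\ge\|\nabla v_n\|_2^2+o(1)$, \eqref{gap} gives
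\begin{align*}
o(1)=J_c'(u_n)v_n
&=(a+b\|\nabla u_n\|_2^2)\|\nabla v_n\|_2^2-\|v_n\|_{2^*}^{2^*}
+\mu(u)\|v_n\|_2^2+o(1)\\
&\ge\delta a\|\nabla v_n\|_2^2+\mu(u)\|v_n\|_2^2+o(1).
\end{align*}
So $\|\nabla v_n\|_2\to0$, and therefore $u\ne0$. Then $\mu(u)>0$, and
$\|v_n\|_2\to0$ as well.
\end{proof}

\begin{lemma}\label{minim}
Let $w\ge0$ and $m:=\inf\{J_c(u):u\in H^1(\R^N)\setminus\{0\},\ W(u)\ge w\}$.
Suppose that either $w=0$ and $m<0$, or $w>0$ and $m<\inf_{\{W=w\}}J_c$. Then
$m$ is attained at a critical point $u\in S_{r,c}$ of $J_c$ with $W(u)>w$.
\end{lemma}

\begin{proof}
Schwarz symmetrization preserves $W$ and does not increase $V$. So we may
minimize over $X\cap\{W\ge w\}$, which is complete for the distance induced by
\eqref{metric}. Ekeland's principle \cite{E} gives a minimizing sequence in which
$u_n$ minimizes $J_c+\frac1n\operatorname{dist}(\cdot,u_n)$ on this set. For
large $n$ we have $W(u_n)>w$, and so $|J_c'(u_n)v|\le\frac1n\|v\|_{u_n}$ for all
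$v\in E$. As in Lemma \ref{PSseq}, we may replace $u_n$ by $\Pi u_n$. Since
$m<0$ or $w>0$, $\|\nabla u_n\|_2$ stays away from $0$. Lemma \ref{compactN}
gives a limit $u$ with $J_c(u)=m$ and $J_c'(u)=0$, and the hypothesis excludes
$W(u)=w$.
\end{proof}

\subsection{The normalized ground state solution}
\begin{proof}[Proof of Theorem \ref{main2}-(i)]
Define $c_1$ by
\[
c_1^\sigma:=\inf_{u\ne0}\frac{V(u)}{W(u)}.
\]
If $p\ge2+\frac4N$, then $2\le q<4$, and $c_1>0$ by \eqref{VW}. Otherwise $q<2$,
and $V(su)/W(su)=O(s^{2-q})$ as $s\to0^+$, so $c_1=0$.

We have $I_c=\inf J_c\le0$, because $J_c(su)\to0$ as $s\to0^+$. By \eqref{JN},
$J_c>0$ everywhere if $c<c_1$, $J_c\ge0$ if $c=c_1$, and $\inf J_c<0$ if $c>c_1$.
In the last case Lemma \ref{minim} with $w=0$ gives a minimizer.
\end{proof}

\subsection{The local minimizer and the mountain pass type solution}
\begin{proof}[Proof of Theorem \ref{main2}-(ii)]
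Fix $\bar c>c_1$. By \eqref{VW}, $V\ge\frac{\delta a}2(W/k)^{2/q}$. Since $q>2$,
there is $w>0$ such that
\begin{equation}\label{barrier}
J_c(u)\ge W(u)\qquad\text{whenever }W(u)\le w\text{ and }c\le\bar c .
\end{equation}
The number $m_c:=\inf_{\{W\ge w\}}J_c$ is a finite concave function of
$c^\sigma\in(0,\infty)$, so it is continuous in $c$. It is nonnegative for
$c\le c_1$, and it equals $I_c<0$ for $c_1<c\le\bar c$ by \eqref{barrier}. Hence
$m_{c_1}=0$, and $m_c<w$ on $[c_1-\bar\eta,\bar c]$ for some
$\bar\eta\in(0,c_1)$.

Let $c$ lie in this interval. By \eqref{barrier} and Lemma \ref{minim}, $m_c$ is
attained at a critical point $e_1\in S_{r,c}$ with $W(e_1)>w$. For $c=c_1$ it
attains $I_{c_1}=0$. For $c<c_1$ it is a local minimizer of $I|_{S_c}$, and its
energy is positive because $J_c>0$.

Choose $s>0$ so small that $e_0:=\Pi(se_1)$ satisfies $W(e_0)<w$ and
$I(e_0)<w$. The points $e_0$ and $e_1$ are joined by the path
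$t\mapsto\Pi(te_1)$, and every path joining them meets $\{W=w\}$. So by
\eqref{barrier},
\[
\infty>\gamma(\{e_0\},\{e_1\})\ge w>\max\{I(e_0),I(e_1)\}.
\]
Since this level is positive, $\|\nabla u_n\|_2$ stays away from $0$ along the
sequence of Lemma \ref{PSseq}. Lemma \ref{compactN} gives a critical point at
this level, which differs from $e_1$. As $\bar c$ was arbitrary, every
$c\ge c_1$ is covered.
\end{proof}

\subsection{Non-existence}
\begin{proof}[Proof of Theorem \ref{main2}-(iii) and (iv)]
Let $u\in S_c$ solve \eqref{eq}, and put $t=\|\nabla u\|_2>0$. Eliminating
$\lambda$ between the Pohozaev identity \cite{BeL} and the equation tested with
$u$ gives $at^2+bt^4=\|u\|_{2^*}^{2^*}+\frac qp\|u\|_p^p$. By \eqref{GN},
\[
qkc^\sigma\ge g(t):=t^{-q}\left(at^2+bt^4-S^{-2^*/2}t^{2^*}\right).
\]
For $2\le q<4$ we have $\inf_{t>0}g>0$ by \eqref{gap}. So we may take
$c_0:=(\inf g/(qk))^{1/\sigma}$.

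If $N\ge5$ and $p=2+\frac4N$, then $q=2$, $\sigma=\frac4N$,
$qk=\|Q\|_2^{-4/N}$ and
\[
\inf g=a-\frac{4-2^*}{2S^{\frac N{N-4}}}
\Big(\frac{2^*-2}{2b}\Big)^{\frac2{N-4}}.
\]
If $N=4$ and $3<p<4$, then $q=2p-4$, $\sigma=4-p$, $qk=(p-2)\|Q\|_2^{2-p}$ and
\[
\inf g=\Big(\frac a{4-p}\Big)^{4-p}\Big(\frac{b-S^{-2}}{p-3}\Big)^{p-3}.
\]
These give the values stated in (iii).

Finally, let $N=4$ and $p=3$, so that $q=2$, $\sigma=1$ and $2k=1/\|Q\|_2$. Then
$g(t)=a+(b-S^{-2})t^2>a$, so a solution can exist only if $c>a\|Q\|_2$. By (i),
this implies $c_1\ge a\|Q\|_2$. Conversely,
$V(sQ)/W(sQ)\to a/(2k)=a\|Q\|_2$ as $s\to0^+$. Hence $c_1=a\|Q\|_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} S. Adachi, K. Tanaka, Trudinger type inequalities in $\R^N$ and
their best exponents, Proc. Amer. Math. Soc. 128 (2000), 2051--2057.

\bibitem{AJM} C. O. Alves, C. Ji, O. H. Miyagaki, Normalized solutions for a
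Schr\"odinger equation with critical growth in $\R^N$, Calc. Var. Partial
Differential Equations 61 (2022), Paper No. 18.

\bibitem{BeL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I,
Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BL} H. Br\'ezis, E. Lieb, A relation between pointwise convergence of
functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983),
486--490.

\bibitem{CHTZ} D. Cassani, L. Huang, C. Tarsi, X. Zhong, The mass-mixed case for
normalized solutions to NLS equations in dimension two, arXiv:2407.10258.

\bibitem{Ce} G. Cerami, Un criterio di esistenza per i punti critici su
variet\`a illimitate, Istit. Lombardo Accad. Sci. Lett. Rend. A 112 (1978),
332--336.

\bibitem{CLY} X. Chang, M. Liu, D. Yan, Normalized ground state solutions of
nonlinear Schr\"odinger equations involving exponential critical growth,
J. Geom. Anal. 33 (2023), Paper No. 83.

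\bibitem{CRTY} S. Chen, V. D. R\u adulescu, X. Tang, S. Yuan, Normalized
solutions for Schr\"odinger equations with critical exponential growth in
$\R^2$, SIAM J. Math. Anal. 55 (2023), 7704--7740.

\bibitem{dMR} D. G. de Figueiredo, O. H. Miyagaki, B. Ruf, Elliptic equations in
$\R^2$ with nonlinearities in the critical growth range, Calc. Var. Partial
Differential Equations 3 (1995), 139--153.

\bibitem{dO} J. M. do \'O, $N$-Laplacian equations in $\R^N$ with critical
growth, Abstr. Appl. Anal. 2 (1997), 301--315.

\bibitem{E} I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47
(1974), 324--353.

\bibitem{FS} F. Faraci, K. Silva, On the Brezis--Nirenberg problem for a
Kirchhoff type equation in high dimension, arXiv:2006.05934.

\bibitem{G} N. Ghoussoub, Duality and Perturbation Methods in Critical Point
Theory, Cambridge Tracts in Mathematics 107, Cambridge University Press, 1993.

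\bibitem{HT} J. Hirata, K. Tanaka, Nonlinear scalar field equations with $L^2$
constraint: mountain pass and symmetric mountain pass approaches, Adv. Nonlinear
Stud. 19 (2019), 263--290.

\bibitem{IMN} S. Ibrahim, N. Masmoudi, K. Nakanishi, Trudinger--Moser inequality
on the whole plane with the exact growth condition, J. Eur. Math. Soc. 17
(2015), 819--835.

\bibitem{Il} Y. Il'yasov, On extreme values of Nehari manifold method via
nonlinear Rayleigh's quotient, Topol. Methods Nonlinear Anal. 49 (2017),
683--714.

\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for
semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{LXY} R. Lu, Q. Xie, J. Yu, Normalized solutions to Kirchhoff equation
with the Sobolev critical exponent in high dimensional spaces, arXiv:2509.13663.

\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana
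Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{NSS} N. Nidhi, L. Sharma, K. Sreenadh, Normalized solutions to an
exponential growth Choquard equation driven by mixed local-nonlocal operator in
$\R^2$, arXiv:2606.02141.

\bibitem{St} W. A. Strauss, Existence of solitary waves in higher dimensions,
Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{W} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp
interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{ZZZ} J. Zhang, J. J. Zhang, X. X. Zhong, Normalized solutions to
Kirchhoff type equations with a critical growth nonlinearity, arXiv:2210.12911.

\end{thebibliography}

\end{document}
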